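\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}

\title{A Short Proof of the Strong Nine Dragon Tree Conjecture\\ for $d\le 2(k+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional arboricity $\gamma(G)$ of a graph $G$ is the largest value of $e(H)/(v(H)-1)$ over its subgraphs $H$ with at least two vertices. According to the Strong Nine Dragon Tree Conjecture, a graph with $\gamma(G)\le k+\frac{d}{d+k+1}$ is the edge-disjoint union of $k+1$ forests, one of which has no component with more than $d$ edges.

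Mies and Moore proved this for $d\le 2(k+1)$, under the weaker hypothesis that $G$ is $(k,d)$-sparse and has no $(k+1)$-overfull subgraph. We give a short proof of their theorem in this stronger form. A single augmentation lemma replaces their case analysis, and the only outside result we use is Nash-Williams' Theorem.
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and subgraphs have at least one vertex. A graph \emph{decomposes} into certain subgraphs if their edge sets partition its edge set. A subgraph $H$ is \emph{$n$-overfull} if $e(H)>n(v(H)-1)$. Such subgraphs are the only obstacle to a decomposition into $n$ forests:

\begin{thm}[Nash-Williams' Theorem \cite{nash}]\label{thm:nw}
A graph decomposes into $n$ forests if and only if it has no $n$-overfull subgraph.
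\end{thm}

So the number of forests needed is $\lceil\gamma(G)\rceil$, where $\gamma(G)=\max_{H\subseteq G,\,v(H)\ge2} e(H)/(v(H)-1)$ is the \emph{fractional arboricity}. When $\gamma(G)$ is only slightly larger than an integer, one expects that the last forest can be kept very sparse. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{mprz} made two conjectures to this effect. Jiang and Yang proved the first.

\begin{thm}[Nine Dragon Tree Theorem \cite{ndt}]
For positive integers $k$ and $d$, every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k+1$ forests, one of which has maximum degree at most $d$.
\end{thm}

\begin{conj}[Strong Nine Dragon Tree Conjecture \cite{mprz}]\label{conj:sndt}
Under the same hypothesis, one of the forests can be chosen to have at most $d$ edges in each component.
\end{conj}

The case $d=1$ is due to Yang \cite{yang}, and the case $(k,d)=(1,2)$ to Kim, Kostochka, West, Wu and Zhu \cite{kkwwz}. Grout and Moore \cite{gm} proved the analogue for pseudoforests. Mies and Moore settled the conjecture for $d\le k+1$ \cite{mm1} and then for $d\le2(k+1)$ \cite{mm2} (see also \cite{thesis}), and they obtained an approximate version for all $d$ \cite{approx}. The theorem of \cite{mm2} needs only the following sparsity condition, which was studied in \cite{ckkwz,overfull}.

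\begin{definition}
A graph $G$ is \emph{$(k,d)$-sparse} if each of its subgraphs $H$ satisfies
\[\beta(H):=(k+1)(k+d)v(H)-(k+d+1)e(H)-k^2\ge0.\]
\end{definition}

Our purpose is to give a short proof of that theorem.

\begin{thm}[Mies and Moore \cite{mm2}]\label{thm:main}
Let $k$ and $d$ be positive integers with $d\le2(k+1)$. If $G$ is $(k,d)$-sparse and has no $(k+1)$-overfull subgraph, then $G$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component.
\end{thm}

Both hypotheses follow from $\gamma(G)\le k+\frac{d}{d+k+1}$, so Conjecture~\ref{conj:sndt} holds for $d\le2(k+1)$. The case $(k,d)=(1,4)$ shows that a planar graph of girth at least five decomposes into two forests, one with at most four edges per component. This yields $\frac45$-thin trees in $5$-edge-connected planar graphs \cite{mm2}. Choi, Chu, Kim and Sieniawski \cite{ccks} recently showed that four edges cannot be lowered to three.

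We now sketch the proof. Its frame is the one built in \cite{flsy,yang,ndt,gm,mm1}. A minimal counterexample consists of $k$ blue spanning trees and a red forest. We explore the graph from a red component that is too large, and we choose the decomposition so that the order of exploration is lexicographically minimal. It then remains to show that the small red components we meet are paid for by the others. We depart from \cite{mm2} in three ways.

First, we order vertices and compare their red degrees, whereas \cite{mm2} orders components and compares their sizes. A new red edge then does no harm to the order as long as its ends come late, even if it enlarges an early component.

Second, we attach to a component all the small components that one blue tree offers it, and then cut it into pieces with one attachment each. Cutting in this manner is the idea behind \cite{approx}. Here the cuts come from a short greedy argument, and the special path augmentation of \cite{ndt} becomes an application of Theorem~\ref{thm:nw}. No blue path has to be traced through a sequence of reversals.

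Third, the hard configuration of \cite{mm2} involves a red leaf with a blue arc to an isolated red vertex. We treat every such leaf by one local exchange, which shares the cost of the isolated vertex between at most two components. The exchange is modelled on the ``interesting neighbours'' of \cite{mm2}, but the classification of pairs of neighbours, the bad components and the sink sequences are no longer needed.

Section~\ref{sec:counter} sets up the counterexample and reduces the theorem to a density lemma. Section~\ref{sec:exchange} introduces the exchanges, and Section~\ref{sec:augment} proves the augmentation lemma. The density lemma is deduced in Section~\ref{sec:charge}.

\section{Defining the counterexample}\label{sec:counter}

Fix positive integers $k$ and $d$ with $d\le2(k+1)$. Let $G$ be a counterexample to Theorem~\ref{thm:main} with as few vertices as possible, and let $V=V(G)$. Put
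\[t:=\frac{d}{k+1}.\]
Then $0<t\le2$, and $d\ge3$ whenever $t>1$. The forests of a decomposition are taken to contain all vertices, so isolated vertices count as components.

\begin{definition}
Given edge-disjoint forests $T_1,\dots,T_k$ on $V$, a non-empty set $S\subseteq V$ is \emph{tight} if every $T_b[S]$ is connected. Equivalently, the forests have $k(|S|-1)$ edges inside $S$ in total.
\end{definition}

\begin{obs}\label{obs:tight}
The following hold.
\begin{enumerate}[(a),nosep]
\item The union of two intersecting tight sets is tight.
\item If $S$ is tight, then $T_b$ stays a forest when $T_b[S]$ is replaced by any forest on $S$.
\item If $f$ is a further edge and no tight set contains both of its ends, then $(T_1\cup\dots\cup T_k)+f$ decomposes into $k$ forests.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) is clear, and (b) holds because contracting the subtree $T_b[S]$ leaves a forest. In (c), a $k$-overfull subgraph would contain $f$ and have a tight vertex set, so Theorem~\ref{thm:nw} applies.
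\end{proof}

The next lemma is a variant of \cite[Lemma 2.1]{ndt}.

\begin{lemma}
The graph $G$ decomposes into $k$ spanning trees and a forest.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:nw}, $G$ decomposes into forests $T_1,\dots,T_k,F$. Choose them with $e(F)$ minimum. Single vertices are tight, so the maximal tight sets partition $V$ by Observation~\ref{obs:tight}(a). By (c), each edge of $F$ lies inside one of these sets. If $V$ is not tight, then Theorem~\ref{thm:main} holds for $G[S]$ for every maximal tight set $S$. Substitute the resulting forests for $T_1[S],\dots,T_k[S],F[S]$. By (b), this gives the required decomposition of $G$, a contradiction. So $V$ is tight.
\end{proof}

From now on, a \emph{decomposition} is a tuple $(T_1,\dots,T_k,F)$ as in the lemma. The edges of the trees are \emph{blue}, and the edges and components of $F$ are \emph{red}. A red component is \emph{oversized} if it has more than $d$ edges.

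\begin{definition}
The \emph{residue function} is $\rho(F)=(\rho_{v(G)-1},\dots,\rho_{d+1})$, where $\rho_i$ counts the components of $F$ with exactly $i$ edges. Its values are compared lexicographically.
\end{definition}

Deleting a red edge never increases $\rho$. Replacing an oversized component by any number of smaller ones decreases it.

\begin{notation}
Let $\rho^*$ be the least value of $\rho$ over all decompositions, and let $R^*$ be an oversized component of a decomposition attaining it. Let $r$ be a centroid of $R^*$, so that each component of $R^*-r$ has at most $v(R^*)/2$ vertices. Let $\F^*$ be the set of decompositions that have residue $\rho^*$ and have $R^*$ as a red component. We direct all blue trees towards $r$, and every vertex counts as its own descendant.
\end{notation}

\begin{definition}
A \emph{legal order} of a decomposition in $\F^*$ is a list $(v_1,\dots,v_n)$ of distinct vertices, built from $v_1=r$ by repeating the following rule. If a red edge joins a listed vertex to an unlisted one, append such an unlisted vertex. Otherwise, if a blue arc leads from a listed vertex to an unlisted one, append such an unlisted vertex. Otherwise, stop. The \emph{value} of the order is the sequence of red degrees of $v_1,\dots,v_n$, padded with zeros to length $v(G)$.
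\end{definition}

Choose $\T^*=(T_1,\dots,T_k,F)\in\F^*$ and a legal order $\sigma^*=(v_1,\dots,v_n)$ of $\T^*$ whose value is lexicographically least over all such choices. Unless we say otherwise, colours, arcs and descendants refer to $\T^*$, and ``before'' and ``after'' refer to $\sigma^*$. The following is immediate from this choice.

\begin{obs}\label{obs:order}
Let $\T'\in\F^*$. If each of $v_1,\dots,v_{j-1}$ has the same red edges and the same outgoing arcs in $\T'$ as in $\T^*$, then $(v_1,\dots,v_j)$ begins a legal order of $\T'$. In particular, the red degree of $v_j$ is not smaller in $\T'$ than in $\T^*$.
\end{obs}

The \emph{exploration subgraph} is $H:=G[\{v_1,\dots,v_n\}]$. No red edge or blue arc leaves $H$, and $\sigma^*$ lists the vertices of each red component of $H$ consecutively.

\begin{definition}
Let $C\ne R^*$ be a red component of $H$. Its first vertex $x'$ is the head of a blue arc $(x,x')$ whose tail lies in an earlier red component $K$. Fix one such arc. If it belongs to $T_b$, we call $C$ a \emph{$b$-child} of $K$, \emph{generated} by $(x,x')$. A red component is \emph{small} if it has fewer than $t$ edges.
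\end{definition}

A small component is thus a single vertex or, if $t>1$, a single edge. The remaining sections prove that the other components make up for the small ones:

\begin{lemma}\label{lem:density}
We have $\sum_{K}(e(K)-t)\ge0$, where $K$ ranges over the red components of $H$ other than $R^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:density}]
Suppose that $H$ has $c$ red components and $m$ red edges, so $v(H)=m+c$. Each vertex of $H-r$ has $k$ outgoing arcs, all inside $H$, and $r$ has none. Hence $e(H)=k(v(H)-1)+m$, which gives
\[\beta(H)=k(d+1)+dc-(k+1)m=k(d+1)-(k+1)(m-tc).\]
By Lemma~\ref{lem:density}, $m-tc\ge e(R^*)-t\ge d+1-t$. Therefore $\beta(H)\le k(d+1)-(k+1)(d+1)+d=-1$, although $G$ is $(k,d)$-sparse.
\end{proof}

\section{Exchanging edges}\label{sec:exchange}

In this section we give each small child one or two ways of being attached to a red component. We begin with the children that may need two.

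\begin{definition}
Let $C$ be a $b$-child of $K$ generated by $(x,x')$. We call $C$ \emph{shiftable} if $t>1$, $e(C)=0$, $e(K)\ge2$ and $x$ is a leaf of $K$. In this case $y$ denotes the neighbour of $x$ in $K$.
\end{definition}

\begin{lemma}
If $C$ is shiftable, then $y$ is a descendant of $x$ in $T_b$.
\end{lemma}

\begin{proof}
Otherwise we obtain a decomposition $\T'$ by replacing the arc $(x,x')$ of $T_b$ with $(x,y)$ and colouring $xx'$ red. No other arc changes, and $K$ and $C$ turn into $K-x$ and the edge $xx'$. This does not increase $\rho$, and it would decrease $\rho$ if $K=R^*$. So $\T'\in\F^*$.

Only $x$, $x'$ and $y$ are affected, and $x'$ comes after all of $K$. If $y$ comes before $x$, then the drop in its red degree contradicts Observation~\ref{obs:order}. So $x$ is the first vertex of $K$, and $y$ directly follows it. In $\T'$ we may keep the order up to $x$, which still has red degree one, and continue with $x'$. The red degree of $x'$ in $\T'$ is one, while that of $y$ in $\T^*$ is at least two. This contradicts the choice of $\sigma^*$.
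\end{proof}

For a shiftable child, let $(z,x)$ be the last arc of the path from $y$ to $x$ in $T_b$. We allow $z=y$. Since no arc leaves $H$, we have $z\in V(H)$.

\begin{definition}
Let $C$ be a small $b$-child of $K$ generated by $(x,x')$.
\begin{itemize}[nosep]
\item The \emph{short move} transfers $xx'$ from $T_b$ to $F$. Its \emph{site} is $x$ and its \emph{pendant} is $C$.
\item If $C$ is shiftable, the \emph{long move} transfers $xx'$ and $zx$ from $T_b$ to $F$, and transfers $xy$ from $F$ to $T_b$ as the arc $(x,y)$. Its \emph{site} is $z$ and its \emph{pendant} is the edge $xx'$.
\end{itemize}
A move is \emph{at} the red component $L$ containing its site, and its \emph{gain} is the number of vertices of its pendant outside $L$. We use only the moves in the table below, each with the stated \emph{charge}. Those of $b$-children are called \emph{$b$-moves}.
\end{definition}

\begin{center}
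\begin{tabular}{c|l|c|c|c}
type & small child $C$ & move & gain & charge\\ \hline
1 & $e(C)=0$, not shiftable & short & 1 & $t$\\
2 & $e(C)=1$ & short & 2 & $t-1$\\
3 & shiftable, $z\in V(K)$ & long & 1 & $t$\\
4 & shiftable, $z\notin V(K)$ & short & 1 & $1$\\
5 & shiftable, $z\notin V(K)$ & long & 2 & $t-1$
\end{tabular}
\end{center}

The charges of the moves of $C$ add up to $t-e(C)$. Types 2--5 occur only if $t>1$, and so only if $d\ge3$. In particular, every charge is positive and at most $t$.

Each move hangs its pendant from its site and leaves $T_b$ one edge short. The point of the next lemma is that moves at the same component do not interfere with each other.

\begin{lemma}\label{lem:moves}
Let $L$ be a red component of $H$, and take $p\ge1$ distinct $b$-moves at $L$, with sites $s_1,\dots,s_p$. Write $x_i,x_i',y_i,z_i$ for the vertices belonging to the $i$th move, and let $W$ be the set of descendants of $x_1,\dots,x_p$ in $T_b$. Performing all $p$ moves has the following effect.
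\begin{enumerate}[(a),nosep]
\item $T_b$ becomes a forest with $p+1$ components, each containing exactly one of $r,s_1,\dots,s_p$. The component of $r$ is $T_b-W$.
\item $F$ stays a forest. The component $L$ becomes a tree $L^+$, obtained by deleting the leaves $x_i$ of the moves of type 3 and then joining each pendant to its site by one edge. The $p$ children are absorbed into $L^+$, and any other red component is unchanged or loses some leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
A child with two moves has them at different components, so our moves belong to distinct children. The arcs $(x_i,x_i')$ therefore end in distinct small components. They are distinct arcs of $T_b$, so the $x_i$ are distinct. The arcs $(z_i,x_i)$ of the long moves end in components that are not small. Hence all removed arcs are distinct, and so are their tails $x_i$ and $z_i$.

After the moves, $r$ and the sites have no outgoing arc in the $b$th forest, and all other vertices have one. Each new arc leads to a former descendant of its tail. So if the old arc out of a vertex has been removed, no arc leaves the set of its former descendants. Applied to $z_i$, this shows that $x_i$ cannot be reached from $y_i$, so no directed cycle arises. Applied to the $x_i$, it shows that no arc leaves $W$. The vertices outside $W$ keep their paths to $r$. This proves (a).

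For (b), note that $L$ is none of the $p$ children: the child of a short move comes after $L$, and the child of a long move is the single vertex $x_i'\ne z_i$. The leaves $x_i$ of the long moves are not sites, and they lie in components with at least two edges. Once these leaves are detached and joined to the vertices $x_i'$, the pendants are distinct red components containing no site. The remaining new red edges join them to their sites.
\end{proof}

\begin{lemma}\label{lem:root}
There is no move at $R^*$.
\end{lemma}

\begin{proof}
Suppose there is a $b$-move at $L=R^*$, with site $s$, and perform it. By Lemma~\ref{lem:moves}, some edge of the path from $s$ to $r$ in $L^+$ joins the two components of the $b$th forest. Transferring this edge to that forest gives a decomposition and splits $L^+$ into two trees.

The tree containing $r$ has all its vertices in $R^*-s$. The other consists of the pendant and at most $\lfloor v(R^*)/2\rfloor$ further vertices. We have $v(R^*)\ge d+2\ge3$, and $v(R^*)\ge5$ if the pendant has two vertices. So both trees are smaller than $R^*$, contradicting the minimality of $\rho^*$.
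\end{proof}

\section{Augmenting the decomposition}\label{sec:augment}

After $p$ moves, the blue forests lack $p$ edges. We restore $p-1$ of them by cutting $L^+$ between the sites, and the last by taking a red edge from an early vertex. This would improve $\sigma^*$, so one of the pieces of $L^+$ has to be too large.

\begin{lemma}\label{lem:augment}
In the setting of Lemma~\ref{lem:moves}, we can delete $p-1$ edges of $L^+$ to obtain trees $L_1,\dots,L_p$ such that each $L_i$ contains $s_i$ and the $i$th pendant, and some $L_i$ satisfies $e(L_i)>\max\{e(L),d\}$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices that have a blue directed path to $W$ in $\T^*$, using arcs of any of the trees. Thus $W\subseteq U$. Let $X:=V\setminus U$. Then $r\in X$ and no arc leaves $X$, so $X$ is tight.

Let $u$ be the first vertex of $\sigma^*$ in $U$; it exists since $x_1\in U$. The vertices before $u$ lie in $X$, so none of them sends an arc to $u$. Hence there is a red edge $au$ with $a$ before $u$. Let $P$ be a shortest blue directed path from $u$ to $W$, and let $w$ be its last vertex. Now perform the moves, and number them so that $w$ and $s_1$ lie in the same component of the $b$th forest.

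\medskip\noindent\textbf{Step 1: Separating the sites.}
Root $L^+$ at $s_1$. We maintain a set $Z$ of sites, initially all of them, such that $Z$ is the set of sites in the red component of $s_1$, and each component of the $b$th forest contains exactly one vertex of $Z\cup\{r\}$.

Suppose that $Z\ne\{s_1\}$. For $s\in Z$, let $N_s$ be the largest red subtree that contains $s$ and has all its vertices in the same component of the $b$th forest as $s$. These subtrees are disjoint. Choose $s\in Z\setminus\{s_1\}$ so that the top vertex of $N_s$ is as far from $s_1$ as possible, and let $f$ be the red edge from this vertex to its parent. By this choice, $s$ is the only vertex of $Z$ below $f$. By the maximality of $N_s$, the edge $f$ leaves the component of $s$ in the $b$th forest. So we may transfer $f$ to the $b$th forest and delete $s$ from $Z$.

After $p-1$ rounds, $L^+$ is split into trees $L_1,\dots,L_p$ with $s_i\in V(L_i)$. We only cut paths between sites, so each pendant stays with its site. The $b$th forest now has two components, one containing $r$ and the other containing $s_1$ and $w$.

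Each edge $f$ had an end in a component of the $b$th forest containing neither $r$ nor $w$, and so it has an end in $W\setminus\{w\}$. So does each edge $x_iy_i$ of a long move, as both of its ends are in $W$. But $a\notin W$, and $u\in W$ only if $u=w$. Thus $au$ is still red. Moreover, every edge recoloured so far has an end in $W$, so the trees on $X$ are unchanged.

\medskip\noindent\textbf{Step 2: Colouring $au$ blue.}
Suppose that a set $S$ containing $a$ and $u$ is tight for the current blue forests. As $a\in X$, we may assume that $X\subseteq S$ by Observation~\ref{obs:tight}(a). Then $S$ contains the path from each of its vertices to $r$ in each forest. For a vertex outside $W$, these paths are the same as in $\T^*$. Following $P$ from $u$, we find that $w\in S$. This is impossible, since the $b$th forest has no path from $w$ to $r$.

By Observation~\ref{obs:tight}(c), the blue edges together with $au$ decompose into $k$ forests. There are $k(v(G)-1)$ of these edges, so the forests are spanning trees. The set $X$ still spans $k(|X|-1)$ of the edges, so by Observation~\ref{obs:tight}(b) we may take the new trees to agree with $T_1,\dots,T_k$ on $X$. We have obtained a decomposition $\T'$ in which $au$ is blue and every vertex of $X$ has the same outgoing arcs as in $\T^*$.

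\medskip\noindent\textbf{Step 3: Comparing $\T'$ with $\T^*$.}
Suppose that $e(L_i)\le\max\{e(L),d\}$ for all $i$. Let $g_i$ be the gain of the $i$th move, and let $n_i$ be the number of vertices of $L$ in $L_i$. Then
\begin{equation}\label{eq:sizes}
v(L_i)=n_i+g_i,\qquad n_i\ge1,\qquad n_1+\dots+n_p=v(L).
\end{equation}
If some $L_i$ is as large as $L$, then $\sum_{j\ne i}n_j=g_i$. In that case every other $L_j$ has at most $g_i+g_j\le d+1$ vertices, as a gain of two requires $d\ge3$. So, whether or not $L$ is oversized, replacing it by $L_1,\dots,L_p$ does not increase $\rho$. The remaining changes only remove small components and delete edges. Since $L\ne R^*$ by Lemma~\ref{lem:root}, the minimality of $\rho^*$ shows that $\T'$ has residue $\rho^*$ and that $R^*$ has lost no edge. Thus $\T'\in\F^*$.

The new red edges have their ends among the vertices $x_i$, $z_i$ and $x_i'$. The first two lie in $U$, and $x_i'$ comes after $x_i$. Hence no vertex before $u$ gains a red edge. These vertices also keep their outgoing arcs, and one of them, namely $a$, loses a red edge. The first vertex of $\sigma^*$ that loses a red edge now contradicts Observation~\ref{obs:order}.
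\end{proof}

\section{Bounding the charges}\label{sec:charge}

A piece $L_i$ can outgrow $L$ only if the other pieces are tiny. This leaves room for very few moves at $L$.

\begin{lemma}\label{lem:charge}
Let $L$ be a red component of $H$ at which there is at least one $b$-move. Then one of the following holds:
\begin{itemize}[nosep]
\item $e(L)\ge d$, and the $b$-moves at $L$ have total charge at most $t$;
\item $e(L)=d-1$, and the $b$-moves at $L$ have total charge $t-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:augment} to all $p$ of the $b$-moves at $L$, and choose $i$ with $e(L_i)>\max\{e(L),d\}$. In the notation of \eqref{eq:sizes}, this means that
\[g_i>\sum_{j\ne i}n_j\qquad\text{and}\qquad n_i+g_i\ge d+2.\]
If $p=1$, then $e(L)=n_i-1\ge d+1-g_i$. So either $e(L)\ge d$, or $e(L)=d-1$ and the move has gain two and hence charge $t-1$.

Let $p\ge2$. The first inequality forces $p=2$, $g_i=2$ and $n_j=1$, where $j$ is the other index. Hence $t>1$, the $i$th move has charge $t-1$, and $e(L)=n_i\ge d\ge3$. It remains to show that the $j$th move has charge at most $1$. As $t\le2$, we only have to exclude types 1 and 3.

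If it has type 3, then $L_j$ contains the two vertices $z_j$ and $x_j$ of $L$. If it has type 1, then $x_j$ has at least two neighbours in $L$, because the child is not shiftable. Neither move then has type 3, so $L\subseteq L^+$. Only one edge of $L^+$ was deleted, so $L_j$ contains $x_j$ and one of these neighbours. In both cases $n_j\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let each move send its charge to the component it is at. Every small component $C$ of $H$ is a child, and its moves send $t-e(C)$ in total. By Lemma~\ref{lem:root}, $R^*$ receives nothing. Consider a component $L$ that receives some charge, and sum Lemma~\ref{lem:charge} over the $k$ trees. If $e(L)\ge d$, then $L$ receives at most
\[kt=d-t\le e(L)-t.\]
Otherwise $e(L)=d-1$, and $L$ receives at most
\[k(t-1)\le kt-1=e(L)-t.\]
In particular, $L$ is not small. So the sum of $t-e(C)$ over the small components of $H$ is at most the sum of $e(L)-t$ over its remaining red components other than $R^*$. This proves Lemma~\ref{lem:density}, and with it Theorem~\ref{thm:main}.
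\end{proof}

\end{document}
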